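\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\begin{document}
\title[Smash nilpotence on products of curves]{An elementary proof of smash nilpotence for 1-cycles on products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sebastian proved that a numerically trivial 1-cycle on a product of curves is smash nilpotent. We give a short proof which needs no motives, no finite dimensionality and no Beauville decomposition. After one point is removed from a curve, the essential vanishing follows from a dimension count and the pigeonhole principle.
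\end{abstract}

\maketitle

\section{Introduction}
The ground field is algebraically closed, of any characteristic. Varieties are irreducible and Chow groups have rational coefficients. A cycle $\alpha$ on a variety $X$ is \emph{smash nilpotent} if, for some $N>0$, its exterior power $\alpha^{\times N}$ vanishes in the Chow group of $X^N$. Such cycles form a vector space, by the binomial expansion, and this space is preserved by proper pushforward.

If $X$ is smooth and projective, the identity $\deg(\alpha\cdot\beta)^N=\deg(\alpha^{\times N}\cdot\beta^{\times N})$ shows that smash nilpotent cycles are numerically trivial. The converse is a conjecture of Voevodsky \cite[Conj.~4.2]{voe}. It holds for divisors, by two classical results on smooth projective varieties.
\begin{itemize}
\item[(A)] An algebraically trivial cycle is smash nilpotent (Voevodsky \cite{voe}, Voisin \cite[Lemma 2.3]{voisin}).
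\item[(B)] A numerically trivial divisor has a nonzero multiple which is algebraically trivial (Matsusaka \cite{matsusaka}).
\end{itemize}

Kimura \cite{kimura} proved that a morphism between finite dimensional motives of opposite parity is smash nilpotent. Kahn and Sebastian \cite{ks} deduced the conjecture for skew cycles on abelian varieties. Sebastian \cite{seb} then obtained the following theorem, of which we give a new proof.
\begin{theorem*}
On a product of smooth projective curves, a 1-cycle is smash nilpotent if and only if it is numerically trivial.
\end{theorem*}
\begin{corollary*}
The same is true on every abelian variety.
\end{corollary*}

Sebastian's proof uses modified diagonals on a high power of a curve, the Beauville decomposition, the result of \cite{ks} and a system of linear equations. Ouriachi observed that it suffices to treat the Gross--Schoen cycle \cite{schoen} on the cube of a curve $C$. His argument, in the form given by Kahn \cite[Theorem 4, Corollaries 1--3]{kahn}, is the simplest earlier proof known to us. Its main step, the smash nilpotence of $1$-cycles on the motive $h_1(C)^{\otimes3}$, is taken from Kimura's theory. That step needs the finite dimensionality of $h_1(C)$, the behaviour of parity under tensor products, and the theorem on opposite parities \cite[Theorem 4.2, Propositions 5.10 and 6.1]{kimura}.

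We keep Ouriachi's reduction and prove the main step directly. Let $C$ have genus $g$, and let $U$ be $C$ with one point removed.
\begin{itemize}
\item The square of $S^{2g+1}U$ is an affine bundle over a variety of dimension $2g$. Its diagonal has codimension $2g+1$, and so is rationally trivial.
\item By this relation, if a high exterior power of the small diagonal of $U^3$ were nonzero, it would survive three antisymmetrizations with $2g$ blocks each. Some transposition would lie within a block of all three, and would act both by $1$ and by $(-1)^3$.
\end{itemize}
Apart from (A) and (B), which the earlier proofs also use, we need only the description of $S^mC$ as a projective bundle and elementary properties of Chow groups. The combinatorial step is proved from scratch in section \ref{se}.

The idea that an odd sign forces nilpotence is Kimura's. Proposition \ref{p1} is an affine counterpart of the relation $S^{2g+1}h_1(C)=0$ of Shermenev \cite{shermenev} and Kimura, and Lemma \ref{parity} takes the place of Kimura's two propositions. Lemma \ref{blocks} is a classical consequence of Young's theory of tableaux, although our proof does not use that theory. What this note contributes is the dimension count on the punctured curve and the direct passage from it to the theorem.

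\section{1-cycles on products of curves}
Let $C$ be a smooth projective curve of genus $g$. Fix $e\in C$, and put $U=C\setminus\{e\}$ and $m=2g+1$. The symmetric group $\fS_m$ acts on $U^m$ by permuting coordinates, with quotient $S^mU$.

\begin{proposition}\label{p1}
In $CH_m(U^m\times U^m)$ we have
\begin{equation}\label{graphs}
\sum_{\sigma\in\fS_m}\big[\{(\sigma x,x):x\in U^m\}\big]=0.
\end{equation}
\end{proposition}
\begin{proof}
Let $J=\Pic^m(C)$, and let $L$ be a Poincar\'e bundle on $C\times J$. Since $m>2g-2$, the direct image $E$ of $L$ on $J$ is a vector bundle, and $S^mC$ is the bundle $\mathbb{P}(E)$ of lines in $E$, see \cite{schwarz}. Line bundles of degree $m\geq2g$ have no base points, so the evaluation map $E\to L|_{\{e\}\times J}$ is onto. If $E'$ is its kernel, then $S^mU=\mathbb{P}(E)\setminus\mathbb{P}(E')$. Hence $S^mU\to J$ is an affine bundle, that is, Zariski locally a product with an affine space. The same then holds for $S^mU\times S^mU\to J\times J$.

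Pullback to an affine bundle is surjective on Chow groups \cite[Proposition 1.9]{fulton}, and $CH^m(J\times J)=0$ because $m>2g$. Therefore the diagonal of $S^mU\times S^mU$, which has codimension $m$, is rationally trivial. The quotient map $q:U^m\to S^mU$ is finite, flat and generically \'etale, so the pullback of this diagonal by $q\times q$ is the left side of \eqref{graphs}.
\end{proof}

For a finite set $T$, write $\fS_T$ for its group of permutations and put $s_T=\sum_{\sigma\in\fS_T}\sigma$. When $\fS_N\times\fS_N\times\fS_N$ acts on a vector space, a superscript $(j)$ indicates the action of the $j$-th factor. Given an integer $d\geq0$, consider two conditions on a vector $v$.
\begin{enumerate}
\item[(S1)] $\sigma^{(1)}\sigma^{(2)}\sigma^{(3)}v=v$ for all $\sigma\in\fS_N$.
\item[(S2)] $s_T^{(j)}v=0$ for $j=1,2,3$ and all $T\subset\{1,\ldots,N\}$ with $\#T=d+1$.
\end{enumerate}
Lemma \ref{parity} below shows that, over $\Q$, these conditions force $v=0$ when $N>d^3$.

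\begin{proposition}\label{p2}
Let $\delta\in CH_1(U^3)$ be the class of the small diagonal. Then $\delta^{\times N}=0$ for $N>(2g)^3$.
\end{proposition}
\begin{proof}
Identify $(U^3)^N$ with $U^N\times U^N\times U^N$, on which $\fS_N\times\fS_N\times\fS_N$ acts. Then $v=\delta^{\times N}$ is the class of $\{(x,x,x):x\in U^N\}$, which satisfies (S1). We check (S2) for $d=2g$. By symmetry we may take $j=1$ and $T=\{1,\ldots,m\}$. Then $s_T^{(1)}v$ is the exterior product of $\delta^{\times(N-m)}$ with
\[\sum_{\sigma\in\fS_m}\big[\{(\sigma x,x,x):x\in U^m\}\big].\]
This sum is zero, being the pushforward of \eqref{graphs} under the closed embedding $(x,y)\mapsto(x,y,y)$. Now apply Lemma \ref{parity}.
\end{proof}

We return to projective varieties. Let $X=X_1\times X_2\times X_3$ be a product of smooth projective varieties and let $c=(c_1,c_2,c_3)\in X$. Let $\zeta_i^c:X\to X$ replace the $i$-th coordinate by $c_i$, and define an operator on the Chow groups of $X$ by
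\[P^c=(1-\zeta^c_{1*})(1-\zeta^c_{2*})(1-\zeta^c_{3*}).\]
If $\Delta\in CH_1(C^3)$ is the class of the small diagonal, then $\Gamma=P^{(e,e,e)}\Delta$ is the modified diagonal of Gross and Schoen.

\begin{lemma}\label{l1}
We have $\Gamma^{\times N}=0$ for $N>(2g)^3$.
\end{lemma}
\begin{proof}
Let $\eta_i:C^{3N}\to C^{3N}$ replace the $i$-th coordinate by $e$. These maps commute with each other, and since pushforward commutes with exterior products,
\[\Gamma^{\times N}=\prod_{i=1}^{3N}(1-\eta_{i*})\,(\Delta^{\times N}).\]
By Proposition \ref{p2}, $\Delta^{\times N}$ restricts to zero on $U^{3N}$. The localization sequence \cite[Proposition 1.8]{fulton} therefore gives $\Delta^{\times N}=\sum_i z_i$, with $z_i$ supported on the divisor $\{x_i=e\}$. On this divisor $\eta_i$ is the identity, so $1-\eta_{i*}$ kills $z_i$.
\end{proof}

The remaining step is Ouriachi's reduction.

\begin{theorem}\label{mt}
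A numerically trivial 1-cycle on a product $X=C_1\times\cdots\times C_n$ of smooth projective curves is smash nilpotent.
\end{theorem}
\begin{proof}
We use induction on $n$. For $n=1$ the cycle is zero, and for $n=2$ we apply (A) and (B). For $n\geq3$, put $X_1=C_1$, $X_2=C_2$, $X_3=C_3\times\cdots\times C_n$, and fix $c\in X$. For $I\subset\{1,2,3\}$, let $p_I$ be the projection of $X$ which forgets the $X_i$ with $i\in I$, and let $c_I=(c_i)_{i\in I}$. Expanding $P^c$ gives, for any 1-cycle $\alpha$,
\begin{equation}\label{expand}
P^c\alpha=\alpha+\sum_{I\neq\emptyset}(-1)^{\#I}\,[c_I]\times p_{I*}\alpha,
\end{equation}
where the factors of each exterior product are put in their places in $X$.

We claim that $P^c\alpha$ is smash nilpotent for every 1-cycle $\alpha$. By linearity we may assume that $\alpha=f_*[C]$, where $f=(f_1,f_2,f_3):C\to X$ is the normalization of an irreducible curve in $X$. Choose $e\in C$, and put $b=f(e)$ and $F=f_1\times f_2\times f_3:C^3\to X$. Since $F_*\Delta=\alpha$ and $F\circ\zeta_i^{(e,e,e)}=\zeta_i^b\circ F$, we have
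\[P^b\alpha=F_*\Gamma,\]
which is smash nilpotent by Lemma \ref{l1}. The points $b_I$ and $c_I$ are algebraically equivalent, so $P^c\alpha-P^b\alpha$ is algebraically trivial by \eqref{expand}. The claim now follows from (A).

Suppose that $\alpha$ is numerically trivial. By the projection formula, so is each $p_{I*}\alpha$. For $I\neq\emptyset$ this is a 1-cycle on a product of fewer curves (it is zero if $I=\{1,2,3\}$), so it is smash nilpotent by induction. Thus every term of \eqref{expand} other than $\alpha$ is smash nilpotent, and hence so is $\alpha$.
\end{proof}

\section{Cycles on Abelian varieties}
For completeness we recall the standard deduction of the following result of \cite{seb}.

\begin{corollary}
Let $X$ be a smooth projective variety admitting a surjective morphism $\pi:Y\to X$ from a product of smooth projective curves. Then numerically trivial 1-cycles on $X$ are smash nilpotent. This applies to every abelian variety.
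\end{corollary}
\begin{proof}
Let $h$ be an ample class on $Y$ and let $r=\dim Y-\dim X$. Then $\pi_*(h^r)=a[X]$ with $a>0$. If $\alpha$ is a numerically trivial 1-cycle on $X$, then $h^r\cdot\pi^*\alpha$ is one on $Y$. It is smash nilpotent by Theorem \ref{mt}, and its pushforward is $a\alpha$.

In a nonzero abelian variety $A$, choose a sum $Z=D_1+\cdots+D_n$ of irreducible curves through the origin with $\dim Z$ maximal. For any further such curve $D$, the irreducible closed set $Z+D$ contains $Z$, so it equals $Z$, and thus $D\subset Z$. These curves cover $A$. Hence $Z=A$, and the product of the normalizations of the $D_i$ maps onto $A$.
\end{proof}

\section{Choosing the blocks}\label{se}
This section is independent of the previous ones. All representations are over $\Q$. For a finite set $B$, put $a_B=\sum_{\sigma\in\fS_B}\sgn(\sigma)\sigma$, so that $a_\emptyset=1$. Decomposing into cosets gives, for $x\notin B$ and $y\notin T$,
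\begin{equation}\label{cosets}
a_{B\cup\{x\}}=\Big(1-\sum_{y\in B}(x\,y)\Big)a_B,\qquad
s_{T\cup\{y\}}=\Big(1+\sum_{x\in T}(x\,y)\Big)s_T.
\end{equation}

\begin{lemma}\label{blocks}
Let $S$ be a finite set, $d\geq0$ an integer, and $W$ a representation of $\fS_S$ such that $s_TW=0$ for all $T\subset S$ with $\#T=d+1$. For each nonzero $v\in W$ there is a partition $S=B_1\sqcup\cdots\sqcup B_d$, with empty blocks allowed, such that $a_{B_1}\cdots a_{B_d}v\neq0$.
\end{lemma}
\begin{proof}
We use induction on $d$. If $d=0$, then $S$ must be empty, because $s_T=1$ when $\#T=1$. Let $d\geq1$, and choose $B\subset S$ maximal with $a_Bv\neq0$. Let $W'$ consist of those $u\in W$ on which $\fS_B$ acts by the sign and which satisfy $a_{B\cup\{x\}}u=0$ for all $x\in S\setminus B$. This space is stable under $\fS_{S\setminus B}$, and it contains $a_Bv$ by the maximality of $B$.

Let $T\subset S\setminus B$ have $d$ elements, and let $u\in s_TW'$. Then $u$ lies in $W'$ and is fixed by $\fS_T$. By \eqref{cosets}, the relations $a_{B\cup\{x\}}u=0$ and $s_{T\cup\{y\}}u=0$ become
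\[u=\sum_{y\in B}(x\,y)u\quad(x\in T),\qquad\qquad u=-\sum_{x\in T}(x\,y)u\quad(y\in B).\]
Adding all these equations gives $(d+\#B)u=0$. Hence $s_TW'=0$. We may therefore apply the induction hypothesis to $S\setminus B$, $d-1$, $W'$ and $a_Bv$. It provides $B_1,\ldots,B_{d-1}$, and we take $B_d=B$.
\end{proof}

\begin{lemma}\label{parity}
Let $N>d^3$. In a representation of $\fS_N\times\fS_N\times\fS_N$, a vector $v$ satisfying {\rm(S1)} and {\rm(S2)} is zero.
\end{lemma}
\begin{proof}
For $d=0$ this is (S2) itself, so let $d\geq1$ and suppose that $v\neq0$. The vectors satisfying (S2) form a subrepresentation $W$, since the three actions commute and conjugation permutes the $s_T$. Apply Lemma \ref{blocks} in $W$ to the three actions in succession. We obtain three partitions of $\{1,\ldots,N\}$, each with $d$ blocks, such that
\[w=A_3A_2A_1v\neq0,\]
where $A_j$ is the product of the $a_B^{(j)}$ over the blocks $B$ of the $j$-th partition.

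Since $N>d^3$, there are two indices which lie in a common block of each of the three partitions. Their transposition $\tau$ satisfies $A_j\tau^{(j)}=-A_j$ for $j=1,2,3$. By (S1),
\[w=A_3A_2A_1\tau^{(1)}\tau^{(2)}\tau^{(3)}v=(-1)^3w,\]
which contradicts $w\neq0$.
\end{proof}

\begin{thebibliography}{Kim05}

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GS95]{schoen}
B.~H. Gross and C.~Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier (Grenoble) \textbf{45} (1995), 649--679.

\bibitem[Kah23]{kahn}
B.~Kahn, \emph{Some remarks on the smash-nilpotence conjecture}, arXiv:2311.14362, version of May 30, 2024.

\bibitem[KS09]{ks}
B.~Kahn and R.~Sebastian, \emph{Smash-nilpotent cycles on abelian $3$-folds}, Math. Res. Lett. \textbf{16} (2009), 1007--1010.

\bibitem[Kim05]{kimura}
S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005), 173--201.

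\bibitem[Mat57]{matsusaka}
T.~Matsusaka, \emph{The criteria for algebraic equivalence and the torsion group}, Amer. J. Math. \textbf{79} (1957), 53--66.

\bibitem[Sch63]{schwarz}
R.~L.~E. Schwarzenberger, \emph{Jacobians and symmetric products}, Illinois J. Math. \textbf{7} (1963), 257--268.

\bibitem[Seb13]{seb}
R.~Sebastian, \emph{Smash nilpotent cycles on varieties dominated by products of curves}, Compositio Math. \textbf{149} (2013), 1511--1518. Preprint version: \emph{Smash nilpotent cycles on products of curves}, arXiv:1207.7344.

\bibitem[She74]{shermenev}
A.~M. Shermenev, \emph{The motive of an abelian variety}, Funct. Anal. Appl. \textbf{8} (1974), 47--53.

\bibitem[Voe95]{voe}
V.~Voevodsky, \emph{A nilpotence theorem for cycles algebraically equivalent to zero}, Internat. Math. Res. Notices (1995), no.~4, 187--198.

\bibitem[Voi96]{voisin}
C.~Voisin, \emph{Remarks on zero-cycles of self-products of varieties}, in: Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996, 265--285.

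\end{thebibliography}
\end{document}
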